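\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\title{A short proof of Nahm duality for doubly-periodic instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\pfend}{\hfill $\Box$ \medskip}
\newcommand{\R}{\mathbb{R}} \newcommand{\C}{\mathbb{C}} \newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}} \newcommand{\proj}{\mathbb{P}^1} \newcommand{\dual}{\hat{T}}
\newcommand{\ee}{\mathcal{E}} \newcommand{\vv}{\mathcal{V}} \newcommand{\pp}{\mathcal{P}}
\newcommand{\oo}{\mathcal{O}} \newcommand{\dom}{\mathcal{D}} \newcommand{\spec}{\mathcal{S}}
\newcommand{\N}{\mathsf{N}} \newcommand{\hn}{\hat{\nabla}} \newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rank}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
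We give a short proof of Jardim's bijection between doubly-periodic $SU(2)$ instantons and singular solutions of Hitchin's equations on the dual torus. We also correct one clause of its statement: the residues of the Higgs field need not be semi-simple.
\end{abstract}

\section{Introduction}

Let $T$ be a flat $2$-torus and $\dual$ its dual. In \cite{J1}, Jardim built instantons on $T\times\C$ from solutions of Hitchin's equations on $\dual$ with two poles. In \cite{J2} he defined the transform in the other direction and gave the theorem that the two are mutually inverse. His argument uses a gauge-fixing theorem at infinity, the relative index theorem and the spectral sequences of a double complex. The behaviour of the transformed metric at the poles is left to his work with Biquard \cite{BJ}. Mochizuki \cite{M1} later proved a more general equivalence, for all instantons with square-integrable curvature. He determines their asymptotics, attaches filtered bundles to them, and compares the analytic transforms with algebraic ones.

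The proof given here needs no gauge or model solution at infinity, and it does not follow parabolic weights through the transform. We produce a non-zero parallel map from each object to its double transform. Irreducibility and a count of ranks then force this map to be an isomorphism.

We first describe the two sides. Let $w$ be the coordinate on $\C$, let $r=|w|$ and $T_w=T\times\{w\}$, and let $L_\xi\to T$ be the flat line bundle given by $\xi\in\dual$. An anti-self-dual $SU(2)$ connection $A$ on $E\to T\times\C$ is {\em extensible}, with {\em instanton number} $k$ and {\em asymptotic state} $\xi_0$, if:
\begin{enumerate}
\item $|F_A|=O(r^{-2})$;
\item $(E,\bar\partial_A)$ extends to a holomorphic bundle $\ee\to T\times\proj$ with trivial determinant, $c_2(\ee)=k$ and $\ee|_{T_\infty}=L_{\xi_0}\oplus L_{-\xi_0}$.
\end{enumerate}
We call $A$ {\em degenerate} if $r\cdot{\rm dist}(\xi,\pm\xi_0)\to0$ as $r\to\infty$ along the spectral curve
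$$ \spec=\{(w,\xi) : H^0(T_w,E\otimes L_\xi)\neq0\}. $$

On the other side, let $(B,\Phi)$ solve Hitchin's equations
$$ F_B+[\Phi,\Phi^*]=0,\qquad \bar\partial_B\Phi=0 $$
on a hermitian bundle $V$ over $\dual$ minus a finite set. Write $\Phi=\frac12\phi\,d\zeta$, where $\zeta$ is the flat coordinate. The solution is {\em admissible} if it has no direct summand consisting of a flat line bundle on $\dual$ with constant $\phi$. This is the vanishing of $H^0$ and $H^2$ for all twists that is used in \cite{J1,J2}. It has {\em at most simple poles} if $\Phi$ does so in some holomorphic extension of $V$ to $\dual$.

In that case there are two canonical extensions $\vv\subset\pp$ (lemma \ref{lattices}). The sections of $\pp$ are the holomorphic sections $s$ of $V$ which are square-integrable near the punctures. Those of $\vv$ also have $\nabla_Bs$, $\phi s$ and $\phi^*s$ square-integrable. We take residues in $\vv$, and we call
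$$ m_p=\dim\,(\pp/\vv)_p $$
the {\em multiplicity} of the puncture $p$.

The paper is organised as follows. Sections \ref{asym} and \ref{dirac} prove a lower bound for the twisted laplacians on both sides. Section \ref{nahm} constructs both transforms at once, and section \ref{holo} gives the holomorphic description. Section \ref{inv} proves inversion, and with it the main result.

\begin{thm}\label{main}
Fix $k\geq1$ and $\xi_0\in\dual$. Put $m=2$ if $2\xi_0=0$, and $m=1$ otherwise. The Nahm transform is a bijection between the gauge equivalence classes of:
\begin{itemize}
\item extensible, irreducible $SU(2)$ instantons on $T\times\C$ with instanton number $k$ and asymptotic state $\xi_0$; and
\item admissible $U(k)$ solutions of Hitchin's equations on $\dual\setminus\{\pm\xi_0\}$ with at most simple poles, of multiplicity $\leq m$.
\end{itemize}
The residues of the Higgs field have rank $\leq m$. They are semi-simple of rank $m$ if the instanton is not degenerate, and nilpotent if it is.
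\end{thm}

This covers every instanton in \cite[theorem 1]{J2}, and allows $\xi_0=0$ as well. The wording differs from that theorem in two ways, and section \ref{examples} shows that both changes are forced.

First, a condition on the metric at the poles is needed. In \cite{J2} it is inherited from \cite{J1}, where the residues are semi-simple of rank $m$ and the metric is non-degenerate along their kernels. For such residues this is equivalent to $m_p\leq m$. Our condition also makes sense for zero residues, which \cite{J1} does not treat, as Hayashi and Tanizaki point out \cite[footnote 5]{HT}.

Second, \cite{J2} asserts that the residues are always semi-simple. This is false for some instantons with $k=2$. Nilpotent residues are allowed in \cite{M1}.

\paragraph{Sources.}
Beyond textbook analysis and sheaf theory, the proof uses Uhlenbeck compactness on a surface \cite{U} and Simpson's local description of Hitchin's equations on a punctured disc \cite{S}. Both are stated where they are needed.

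The idea that the Green's operator turns harmonic spinors into harmonic spinors of the dual problem goes back to Corrigan and Goddard \cite{CG}. It was used by Braam and van Baal on $4$-tori \cite{BvB}, and by Cherkis and Kapustin for periodic monopoles \cite{CK}. The curvature computation of section \ref{nahm} is the standard one \cite{BvB,DK}. The flat limit in lemma \ref{limit} is in \cite{BJ}. The complex (\ref{complex}) comes from \cite{J1}, and compactly supported cocycles are used in \cite{J2}. Lemmas \ref{scalar} and \ref{dolbeault} adapt Zucker's $L^2$ Dolbeault lemma \cite{Z}; see also \cite{JYZ}. What we add is the parallel treatment of the two sides in proposition \ref{gap}, the integrability lemma \ref{integrable}, and the rank count in theorem \ref{inversion}.

%--------------------------------------------------------------------

\section{Asymptotic behaviour}\label{asym}

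\subsection{Instantons and pairs}

Write $T=\R^2/\Lambda$ and $\dual=\R^2/\Lambda^*$, where $\Lambda^*=\{\xi:\xi\cdot\Lambda\subset2\pi\Z\}$. We use dual coordinates $x,y\in\R^4$, with
$$ z=x_1+ix_2,\qquad w=x_3+ix_4,\qquad \xi=(y_1,y_2),\qquad \zeta=y_1+iy_2. $$
The bundle $L_\xi$ is trivial, with connection $d-i(y_1dx_1+y_2dx_2)$. Given a finite set $\Sigma\subset\dual$, put
$$ X=T\times\C,\qquad Y=\dual\setminus\Sigma,\qquad \rho(\xi)={\rm dist}(\xi,\Sigma). $$
The letters $c$ and $C$ denote positive constants.

From now on an {\em instanton} is a unitary anti-self-dual connection on $X$, of any rank, with $|F|=O(r^{-2})$. A {\em pair} is a solution of Hitchin's equations on some $Y$ with $|\phi|=O(1/\rho)$. Section \ref{holo} shows that this bound is equivalent to having at most simple poles.

Both are anti-self-dual connections on open subsets of $\R^4$, invariant under $\Lambda\times0$ and $\Lambda^*\times\R^2$ respectively. Sections are always invariant, and are integrated over $X$ or $Y$. For a pair, $\nabla_1,\nabla_2$ are the components of $B$, and $\nabla_3,\nabla_4$ are the skew-hermitian endomorphisms with $\nabla_3+i\nabla_4=\phi$.

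An {\em object} $W$ over $M$ is either an instanton over $X$ or a pair over $Y$. We write general formulas as for instantons; for pairs, exchange $x$ and $y$. The twists of $W$ are
$$ \nabla^y_\mu=\nabla_\mu-iy_\mu,\qquad a=\nabla^y_1+i\nabla^y_2,\qquad b=\nabla^y_3+i\nabla^y_4, $$
and anti-self-duality says that
\begin{equation}\label{asd}
[a,b]=0,\qquad [a,a^*]+[b,b^*]=0.
\end{equation}

An object is {\em elementary} if it is a line bundle spanned by a section with $\nabla^ys=0$ for some $y$. It is {\em admissible} if it has no elementary summand, that is, if no twist has a non-zero parallel section. Every object is a sum of irreducible ones, and an irreducible object is either elementary or admissible.

An instanton of rank one is elementary. Indeed, its curvature is closed and anti-self-dual, so its components are harmonic functions. They decay, so they vanish.

\subsection{The limit at infinity}

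Let $E$ be an instanton. Let $\lambda(w,\xi)$ be the infimum of $\|(\nabla^y_1s,\nabla^y_2s)\|$ over sections $s$ of $E|_{T_w}$ of unit $L^2$ norm.

\begin{lem}\label{limit}
There is a finite set $\Sigma\subset\dual$ such that $|\lambda(w,\xi)-\rho(\xi)|\leq C/r$ for all $w$ and $\xi$. If $E$ is an extensible $SU(2)$ instanton with asymptotic state $\xi_0$, then $\Sigma=\{\pm\xi_0\}$.
\end{lem}

\pf If $|w'|\geq|w|$, join $w$ to $w'$ by a circular arc followed by a radial segment. Parallel transport along this path identifies the connections on $T_w$ and $T_{w'}$ up to an integral of the curvature, of size at most $C/|w|$. Hence $|\lambda(w,\xi)-\lambda(w',\xi)|\leq C/|w|$.

By \cite{U}, a sequence of unitary connections on a bundle over a compact surface, with curvatures tending uniformly to zero, has a subsequence converging uniformly to a flat connection after gauge transformations. Apply this to $E|_{T_{w'}}$ with $w'\to\infty$. The limit is a sum of line bundles $L_{-p}$, and we let $\Sigma$ be the set of these $p$. By Fourier series, $\lambda(w',\xi)\to\rho(\xi)$ along the subsequence. This proves the estimate.

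For $SU(2)$, the set $\Sigma$ has the form $\{\pm p\}$, so it remains to show that $\xi_0\in\Sigma$. The bundle $\ee\otimes L_\xi$ has a section on $T_w$ exactly when $i\zeta$ is an eigenvalue of the operator $2\bar\partial_z$ of $\ee|_{T_w}$. These operators vary continuously near $w=\infty$, where $\xi_0$ gives an isolated eigenvalue. So there are points $(w,\xi)\in\spec$ tending to $(\infty,\xi_0)$. On $T_w$ we have
\begin{equation}\label{fibre}
a^*a,\ aa^*\ =\ -(\nabla_1^y)^2-(\nabla_2^y)^2+O(r^{-2}).
\end{equation}
Thus $\lambda\to0$ at these points, and $\rho(\xi_0)=0$. \pfend

When an instanton is given, $\Sigma$, $Y$ and $\rho$ refer to this set.

%--------------------------------------------------------------------

\section{Analysis of the Dirac operator}\label{dirac}

\subsection{The spectral gap}

Let $\dom$ be the Hilbert space of sections $s\in L^2(M,W)$ with all four $\nabla_\mu s$ in $L^2$. We say that such sections have {\em finite energy}. Twisting does not change $\dom$.

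Smooth sections of compact support are dense in $\dom$. On $X$ this follows by cutting off and smoothing. On $Y$, first approximate $s$ by the bounded sections $s\cdot\min(1,n/|s|)$. Then use cut-off functions $\beta$ vanishing near $\Sigma$ with $\|d\beta\|_{L^2}\to0$, which exist in dimension two. In particular, $\dom$ is unchanged if we enlarge $\Sigma$.

\begin{prop}\label{gap}
Let $s\in\dom$.
\begin{enumerate}
\item[(i)] For an instanton, $\|\nabla^ys\|\geq c\,\rho(\xi)\|s\|$ for all $y$.
\item[(ii)] For a pair, $\|\nabla^xs\|\geq c\,r\|s\|$ for large $r$. For any $x$ such that $\nabla^x$ has no non-zero parallel section, $\|\nabla^xs\|\geq c_x\|s\|$ with $c_x>0$.
\end{enumerate}
\end{prop}

\pf For functions on discs $B_R$ in the plane, the Poincar\'e inequality and scaling give
\begin{equation}\label{poincare}
\int_{B_R}f^2\leq CR^2\int_{B_{2R}}|df|^2+C\int_{B_{2R}\setminus B_R}f^2 .
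\end{equation}
We apply this to $f=|s|$. By Kato's inequality, $|df|$ is bounded by the norm of any twisted covariant derivative of $s$.

(i) By lemma \ref{limit}, $\lambda\geq\rho/2$ when $r\geq R=C/\rho$. So the integral of $|s|^2$ over $\{r\geq R\}$ is at most $4\rho^{-2}\|\nabla^ys\|^2$. Applying (\ref{poincare}) on each plane $\{z\}\times\C$ bounds the rest by $C\rho^{-2}\|\nabla^ys\|^2$.

(ii) Since $|\phi|\leq C/\rho$, we have $|(\nabla^x_3s,\nabla^x_4s)|\geq r|s|/2$ when $\rho\geq R=C'/r$. Apply (\ref{poincare}) around each point of $\Sigma$ and conclude as in (i).

The last claim follows from compactness of the inclusion $\dom\subset L^2$. To see this compactness, note that a bound in $\dom$ bounds $|s|$ in $L^2_1(\dual)\subset L^4(\dual)$. So the $L^2$ mass near $\Sigma$ is uniformly small, and Rellich's lemma applies elsewhere. \pfend

\subsection{The Green's operator}

Consider the unit quaternions
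$$ e_1=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
e_2=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad
e_3=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
e_4=\begin{pmatrix}0&i\\i&0\end{pmatrix}. $$
With summation over repeated indices, they satisfy
\begin{equation}\label{quat}
e_\mu^*e_\nu e_\mu^*=-2e_\nu^*,\qquad e_\mu e_\sigma^*e_\nu e_\mu^*=4\delta_{\sigma\nu}.
\end{equation}
The Dirac operator is
$$ D_y=e_\mu\nabla^y_\mu=\begin{pmatrix}a&b^*\\ b&-a^*\end{pmatrix}:\ \dom\otimes\C^2\to L^2\otimes\C^2 . $$
Its adjoint $D_y^*=-e_\mu^*\nabla_\mu^y$ acts on all of $L^2\otimes\C^2$, in the sense of distributions on $M$. By (\ref{asd}) and density,
$$ D_y^*D_y=\Delta_y:=-\nabla^y_\mu\nabla^y_\mu,\qquad \|as\|^2+\|bs\|^2=\|\nabla^ys\|^2 . $$

Wherever proposition \ref{gap} gives a positive lower bound, $\Delta_y:\dom\to\dom^*$ has an inverse $G_y$. It is smooth in $y$ and commutes with the $e_\mu$. As an operator on $L^2$ it satisfies
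\begin{equation}\label{green}
\|G_y\|\leq C\rho^{-2}\ \mbox{ (instantons)},\qquad \|G_x\|\leq Cr^{-2}\ \mbox{ (pairs, $r$ large)}.
\end{equation}
The orthogonal projection onto $U_y=\ker D_y^*$ is $\Pi_y=1-D_yG_yD_y^*$.

Since $D_yD_y^*-\Delta_y$ is a curvature term, every $\psi\in U_y$ and every real Lipschitz function $f$ of compact support satisfy
\begin{equation}\label{local}
\|\nabla^y(f\psi)\|^2\leq\int_M\big(|df|^2+C|F|f^2\big)|\psi|^2 .
\end{equation}
Here $F$ is the curvature of the connection on $\R^4$.

\begin{lem}\label{moment}
For an instanton and $\xi\notin\Sigma$, the space $U_y$ is finite-dimensional, and $\|(1+r)\psi\|\leq C\rho^{-1}\|\psi\|$ for all $\psi\in U_y$.
\end{lem}

\pf Take $f=\min(1+r,(n-r)_+)$. The right side of (\ref{local}) is at most $C\|\psi\|^2$, and the left side is at least $c\rho^2\|f\psi\|^2$. Letting $n\to\infty$ gives the estimate. Taking $f\to1$ instead gives $\|\nabla^y\psi\|\leq C\|\psi\|$. By Rellich's lemma the unit ball of $U_y$ is compact. \pfend

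\subsection{Spinors as cohomology classes}

Call $(u,v)$ a {\em cocycle} if $av=bu$. From the matrix form of $D_y$,
\begin{equation}\label{hodge}
U_y\simeq\{\mbox{cocycles in }L^2\}\,/\,\{(as,bs):s\in\dom\}.
\end{equation}
The denominator is closed by proposition \ref{gap}. Every class has a smooth representative, namely the one in $U_y$.

\begin{prop}\label{rank}
Suppose that an instanton $E$ extends to a holomorphic bundle $\ee\to T\times\proj$, and that $\ee|_{T_\infty}$ is a sum of line bundles of degree zero. Then $\dim U_y=-\chi(\ee)$ for $\xi\notin\Sigma$. If $\det\ee$ is trivial, this number is $c_2(\ee)$.
\end{prop}

\pf By lemma \ref{limit} and (\ref{fibre}), $a$ is invertible on $T_w$ for large $r$, with uniformly bounded inverse. Let $\beta(w)$ be a cut-off function supported in that region and equal to $1$ near infinity.

Given a smooth cocycle, put $s=\beta a^{-1}u$. The cocycle $(u-as,v-bs)$ has compact support: for large $r$ its first entry vanishes, so its second is killed by $a$. If $(u,v)\in L^2$, then $s$, $as$ and $bs$ lie in $L^2$, and cutting off shows that $s\in\dom$. Moreover, if any $(as,bs)$ has compact support, then so does $s$. Therefore, for every instanton,
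\begin{equation}\label{compact}
U_y\simeq H^1_c(X,E\otimes L_\xi).
\end{equation}

Since $\dim U_y$ is constant, we may choose $\xi$ so that $a$ is also invertible on $T_\infty$. The same argument then identifies $H^1(T\times\proj,\ee\otimes L_\xi)$ with (\ref{compact}). The groups $H^0$ and $H^2$ vanish, the latter by Serre duality, because neither $\ee\otimes L_\xi$ nor its dual has sections on $T_w$ for large $r$. Riemann--Roch finishes the proof. \pfend

%--------------------------------------------------------------------

\section{The Nahm transform}\label{nahm}

Let $W$ be an object over $M$. If $W$ is an instanton, put $M'=Y$. If $W$ is a pair, let $M'$ be $X$ minus the finitely many points at which $\nabla^x$ has a non-zero parallel section. Thus $M'=X$ for an admissible pair.

For $y$ lying over $M'$, the spaces $U_y$ form a smooth subbundle $U$ of the trivial bundle with fibre $L^2\otimes\C^2$. We give it the connection $\hn_\mu=\Pi\,\partial/\partial y_\mu$.

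Let $\kappa$ belong to the dual translation group, which is $\Lambda^*\times\R^2$ for an instanton and $\Lambda\times0$ for a pair. Multiplication by $e^{i\kappa\cdot x}$ maps $U_y$ to $U_{y+\kappa}$ and preserves $\hn$. So $(U,\hn)$ is an invariant connection. This is the {\em Nahm transform} $\N(W)$.

For an instanton, the sections $\Pi_y(e^{i(y_3x_3+y_4x_4)}f)$ with $f\in C^\infty_c$ provide smooth $\R^2$-invariant local frames. On invariant sections, $\partial/\partial y_\mu=ix_\mu$ for $\mu=3,4$. Hence the Higgs field of the transform is
\begin{equation}\label{higgs}
\phi=\Pi\circ iw .
\end{equation}
This is the transform of \cite{J2}, up to the normalisation of $\xi$ and $\Phi$.

The transform respects gauge equivalence and direct sums. It vanishes on elementary objects, since for these the Fourier transform inverts $D_y$.

Now let $\psi:U\to L^2\otimes\C^2$ be the inclusion, and put $\gamma=G\psi$. Differentiating $D_y^*\psi=0$ gives $D_y^*\hn_\mu\psi=-ie_\mu^*\psi$. Also $\Pi\hn_\mu\psi=0$, by the definition of $\hn$. Therefore
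\begin{equation}\label{key}
\hn_\mu\psi=-iD_ye_\mu^*\gamma=-ie_\nu e_\mu^*\nabla^y_\nu\gamma .
\end{equation}

\begin{prop}\label{transform}
The transform of an instanton is a pair. The transform of an admissible pair is anti-self-dual, with curvature $O(r^{-2})$.
\end{prop}

\pf By the Gauss equation and (\ref{key}), for $\mu\neq\nu$ the curvature is
$$ \hat F_{\mu\nu}=(\hn_\mu\psi)^*\hn_\nu\psi-(\hn_\nu\psi)^*\hn_\mu\psi=2\psi^*G\,e_\mu e_\nu^*\psi . $$
It is anti-self-dual because $e_1e_2^*=-e_3e_4^*$, $e_1e_3^*=-e_4e_2^*$ and $e_1e_4^*=-e_2e_3^*$. The bound on $\phi$ follows from (\ref{higgs}) and lemma \ref{moment}. The bound on $\hat F$ follows from (\ref{green}). \pfend

We show next that the transform of an admissible pair has finite rank, and so is an instanton.

%--------------------------------------------------------------------

\section{Holomorphic description}\label{holo}

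\subsection{The punctures}

Near $p\in\Sigma$, centre the coordinate $\zeta$ at $p$, so that $\rho=|\zeta|$. Put $\ell=-\log\rho$. We use the following local result of Simpson \cite[theorems 1 and 2, and \S7]{S}. For the norm estimate in this form, see also \cite[proposition 8.1.1]{M2}.

\begin{thm}[Simpson]\label{simpson}
Consider a solution of Hitchin's equations on a punctured disc for which the eigenvalues of $\zeta\phi$ are bounded. Near the puncture there are a holomorphic frame $\eps_1,\dots,\eps_k$ and numbers $\alpha_j\in[0,1)$, $l_j\in\Z$ with these properties.
\begin{enumerate}
\item[(i)] The metric is uniformly equivalent to the one in which the $\eps_j$ are orthogonal and $|\eps_j|^2=\rho^{2\alpha_j}\ell^{\,l_j}$.
\item[(ii)] The matrix $\Theta$ of $\zeta\phi$ is holomorphic at $0$. It is block diagonal, with one block for each eigenvalue of $\Theta(0)$, and $\Theta_{ij}(0)=0$ if $\alpha_i<\alpha_j$.
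\item[(iii)] For each $\alpha$, the submatrix of $\Theta(0)$ on the indices with $\alpha_j=\alpha$ is in Jordan form. Along a Jordan chain of length $n$, in which the nilpotent part sends each vector to the next, $l_j$ takes the values $n-1,n-3,\dots,1-n$.
\end{enumerate}
\end{thm}

Write $V=V'\oplus V''$, where $V'$ is the block of the eigenvalue $0$. Estimating the terms $|\Theta_{ij}|\,|\eps_i|/|\eps_j|$ gives
\begin{equation}\label{bounds}
|\phi|\leq C/\rho,\qquad |\phi|\leq C/(\rho\ell)\ \mbox{ on }V',\qquad |\phi^{-1}|\leq C\rho\ \mbox{ on }V''.
\end{equation}
The third bound follows from the first, since $\det\Theta(0)\neq0$ on $V''$. In particular, a solution with at most simple poles is a pair. The converse is part of lemma \ref{lattices}.

For germs of sections at $p$ we have the criterion
\begin{equation}\label{energy}
s\mbox{ has finite energy}\iff s/(\rho\ell),\ as,\ \phi s\in L^2 .
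\end{equation}
The forward implication is Hardy's inequality $\int f^2/(\rho\ell)^2\leq4\int|df|^2$, applied to a cut-off of $|s|$. For the converse, take cut-off functions $\beta_n=\beta(\log\ell-n)$ vanishing near $p$. They satisfy $|d\beta_n|\leq C/(\rho\ell)$, so the sections $\beta_ns$ form a Cauchy sequence for $\|as\|^2+\|\phi s\|^2$, which is the energy.

\begin{lem}\label{lattices}
For a pair of rank $k$, the sheaves $\vv\subset\pp$ are vector bundles on $\dual$, and $\phi\vv\subset\pp$. On $\vv$ the Higgs field has at most a simple pole at $p$, with residue of rank $\leq m_p$. Moreover, $k-m_p$ is the number of Jordan chains in $V'$ with $\alpha=0$.
\end{lem}

\pf By theorem \ref{simpson}(i), $\pp$ is freely generated by suitable $\zeta^{n_j}\eps_j$. By (\ref{bounds}) and (\ref{energy}), we have $\zeta\pp\subset\vv\subset\pp$ and $\phi\vv\subset\pp$. So $\vv$ is locally free and $\zeta\phi$ preserves it. The residue takes values in $\zeta\pp/\zeta\vv$, which has dimension $m_p$.

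On $V''$ we have $\vv=\zeta\pp$, so each frame vector contributes $1$ to $m_p$. On $V'$, a holomorphic section lies in $\vv$ exactly when $s/(\rho\ell)\in L^2$. If $\alpha_j>0$, the generators of $\vv$ and $\pp$ are $\eps_j$ and $\eps_j/\zeta$, and the contribution is again $1$.

If $\alpha_j=0$, the generator of $\vv$ is $\eps_j$ for $l_j\leq0$, and $\zeta\eps_j$ otherwise. The generator of $\pp$ is $\eps_j/\zeta$ for $l_j\leq-2$, and $\eps_j$ otherwise. So the contribution is $0$ if $l_j\in\{0,-1\}$, and $1$ if not. Each chain contains exactly one vector with $l_j\in\{0,-1\}$. \pfend

To compare (\ref{hodge}) with sheaf cohomology, we must solve a $\bar\partial$-equation near $p$.

\begin{lem}\label{scalar}
Let $\omega=\rho^{2\alpha}\ell^{\,l}$, with $\alpha\in[0,1)$, $l\in\Z$ and $(\alpha,l)\neq(0,1)$. If $\int|g|^2\omega<\infty$, then on a small punctured disc the equation $\partial f/\partial\bar\zeta=g$ has a solution with $\int|f|^2\omega/(\rho\ell)^2<\infty$.
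\end{lem}

\pf Expand $f=\sum f_n(\ell)\zeta^n$ and $-2\bar\zeta g=\sum g_n(\ell)\zeta^n$. The equation becomes $f_n'=g_n$. With $\omega_n=e^{-2(n+\alpha)\ell}\ell^{\,l}$, it suffices to find primitives with
$$ \int_{\ell_0}^\infty|f_n|^2\omega_n\ell^{-2}\,d\ell\leq4\int_{\ell_0}^\infty|g_n|^2\omega_n\,d\ell . $$
By density we may assume that $g_n$ has compact support. We have
$$ (\omega_n/\ell)'=\big(l-1-2(n+\alpha)\ell\big)\,\omega_n\ell^{-2}. $$
For a large $\ell_0$ independent of $n$, the bracket has constant sign and modulus at least $1$ on $[\ell_0,\infty)$. Let $f_n$ vanish at $\ell_0$ if the sign is negative, and near infinity if it is positive. Integration by parts gives $\int|f_n|^2\omega_n\ell^{-2}\leq2\int|f_n||g_n|\,\omega_n/\ell$. Now apply the Cauchy--Schwarz inequality. \pfend

\begin{lem}\label{dolbeault}
If $(u,v)$ is an $L^2$ cocycle for a twist of a pair, then near $p$ there is a section $s$ of finite energy with $as=u$.
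\end{lem}

\pf A twist of a pair is a pair, so we may assume that $b=\phi$. On $V''$, take $s=\phi^{-1}v$ and use (\ref{bounds}) and (\ref{energy}).

On $V'$ we need only a solution with $s/(\rho\ell)\in L^2$. Lemma \ref{scalar} provides each component $s_j$, except when $(\alpha_j,l_j)=(0,1)$. In that case let $\eps_{j'}$ be the next vector of the chain, so that $l_{j'}=-1$. The $j'$-component of the equation $a(\zeta v)=\zeta\phi u$ reads
$$ a(\zeta v_{j'})=u_j+g,\qquad |g|\leq C\rho\sum_i|u_i| . $$
Since all $\alpha_i<1$, we have $\int|g|^2\ell^2<\infty$. Lemma \ref{scalar} with $(\alpha,l)=(0,2)$ gives $f$ with $af=g$ and $\int|f|^2/\rho^2<\infty$. Then $s_j=\zeta v_{j'}-f$ solves $as_j=u_j$, and
$$ \int\frac{|s_j|^2\,\ell}{(\rho\ell)^2}\leq2\int\frac{|v_{j'}|^2}{\ell}+2\int\frac{|f|^2}{\rho^2\ell}<\infty . $$
\pfend

\subsection{Extending the transformed bundle}

\begin{prop}\label{extension}
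Let $V$ be an admissible pair of rank $k$. Then $\N(V)$ has rank $\sum_pm_p$. It extends to a holomorphic bundle $\ee\to T\times\proj$ with
$$ \ee|_{T_\infty}=\bigoplus_{p\in\Sigma}L_{-p}^{\oplus m_p},\qquad \chi(\ee)=-k. $$
Consequently $\rk\N(\N(V))=k$.
\end{prop}

\pf Let ${\bf P}\to T\times\dual$ be the Poincar\'e bundle which defines the twists of $V$. Its restriction to $T\times\{p\}$ is $L_{-p}$. On $T\times\proj\times\dual$, consider the complex
\begin{equation}\label{complex}
\vv\otimes{\bf P}\otimes\oo_{\proj}(-1)\xrightarrow{\ \phi-iw\ }\pp\otimes{\bf P}
\end{equation}
in degrees $0$ and $1$. Let $\HH^i_x$ be its hypercohomology on $\{x\}\times\dual$.

For $x\in X$, a class in $\HH^1_x$ is represented by a cocycle $(u,v)$ of smooth sections of $\vv$ and $\pp$. Smooth sections of $\vv$ have finite energy, and those of $\pp$ lie in $L^2$. So (\ref{hodge}) gives a map $\HH^1_x\to U_x$.

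This map is onto. Indeed, by lemma \ref{dolbeault} a class in $U_x$ has a smooth representative with $u=0$ near $\Sigma$. There $v$ is holomorphic and square-integrable, so it is a section of $\pp$.

The map is also injective. By the usual Dolbeault lemma, a class in $\HH^1_x$ has a representative with $u=0$ near $\Sigma$. If this equals $(as,bs)$ with $s\in\dom$, then $s$ is smooth on $Y$ and holomorphic near $\Sigma$. So $s$ is a smooth section of $\vv$, and the class is zero.

Thus $\dim\HH^1_x=\dim U_x$ is finite and independent of $x\in X$. Admissibility gives $\HH^0_x=0$. The Euler characteristic is $\chi(\vv)-\chi(\pp)=-\sum m_p$, so $\dim\HH^2_x$ is constant too. For general $w$ the map $\phi-iw$ is injective with torsion cokernel, and then $\HH^2_x=0$. Hence $\HH^2_x=0$ throughout $X$, and $\N(V)$ has rank $\sum m_p$.

At $w=\infty$, the map (\ref{complex}) is a multiple of the inclusion $\vv\subset\pp$. So only $\HH^1$ survives there as well. The first direct image of (\ref{complex}) is therefore a vector bundle $\ee$ on $T\times\proj$, and $\ee|_{T_\infty}=\bigoplus_p(\pp/\vv)_p\otimes L_{-p}$.

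The isomorphism $\ee|_X\to\N(V)$ is holomorphic. Indeed, a local holomorphic section of $\ee$ is given by a holomorphic family of cocycles $(u,v)$. Its image is $(u,v)-(as,bs)$, where $s\in\dom$ depends smoothly on $x$. Since $a$ and $b$ depend holomorphically on $(z,w)$, the $\bar z$ and $\bar w$ derivatives of the image are coboundaries. These are killed by $\Pi$.

Finally, $\chi(\oo_{\proj}(-1))=0$ and $c_1({\bf P})^2=-2$. The K\"unneth formula and Riemann--Roch give $\chi(\ee)=\chi(T\times\dual,\pp\otimes{\bf P})=-k$. The last assertion follows from proposition \ref{rank}. \pfend

For $SU(2)$ we must also adjust the determinant.

\begin{lem}\label{det}
A holomorphic bundle $\ee\to T\times\proj$ with $\ee|_{T_\infty}=L_{\xi_0}\oplus L_{-\xi_0}$ can be modified along $T_\infty$ so that its determinant becomes trivial and its restriction to $T_\infty$ is unchanged.
\end{lem}

\pf Since ${\rm Pic}(T\times\proj)={\rm Pic}(T)\times\Z$, we have $\det\ee=\oo_{\proj}(n)$. If $n$ is even, tensor with $\oo_{\proj}(-n/2)$. So it suffices to change the parity of $n$.

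Choose a splitting $\ee|_{T_\infty}=L\oplus L'$, and let $\ee'$ be the kernel of $\ee\to L'$. Then $\det\ee'=\oo_{\proj}(n-1)$, and $\ee'|_{T_\infty}$ is an extension of $L$ by $L'$. Its class is the ${\rm Ext}^1(L,L')$ component of the first-order deformation class of the family $\ee|_{T_w}$ at $w=\infty$.

If $2\xi_0\neq0$, then ${\rm Ext}^1(L,L')=0$. If $2\xi_0=0$, the deformation class lies in $H^1(T,{\rm End}\,\ee|_{T_\infty})\simeq{\rm End}\,\C^2$, and we take $L$ to be given by one of its eigenlines. In both cases the extension splits. \pfend

\paragraph{The residues.}
We can also read off the eigenvalues of the Higgs field.

\begin{lem}\label{residue}
Let $E$ be an extensible $SU(2)$ instanton. All residues of $\N(E)$ are nilpotent if and only if $E$ is degenerate.
\end{lem}

\pf Let $\xi\notin\Sigma$. The construction of (\ref{compact}) commutes with multiplication by $w$, so $\phi$ acts on $H^1_c(X,E\otimes L_\xi)$ as $iw$. Twist the sequence
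$$ 0\to E\xrightarrow{\ w-w_0\ }E\to E|_{T_{w_0}}\to0 $$
by $L_\xi$. Since $H^0_c(X,E\otimes L_\xi)=0$, we obtain $\ker(\phi(\xi)-iw_0)=H^0(T_{w_0},E\otimes L_\xi)$. So the eigenvalues of $\phi(\xi)$ are the numbers $iw$ with $(w,\xi)\in\spec$.

The eigenvalues of a residue are the limits of those of $\zeta\phi$. Also $\rho\to0$ as $r\to\infty$ along $\spec$, because $r\rho$ is bounded there. Hence all these limits vanish exactly when $r\rho\to0$ as $r\to\infty$ along $\spec$. \pfend

%--------------------------------------------------------------------

\section{Proof of inversion}\label{inv}

\subsection{A parallel map to the double transform}

Let $W$ be an admissible object over $M$, and let $U=\N(W)$, which we now know to be an object over $M'$. By elliptic regularity, $\psi$ and $\gamma=G\psi$ are smooth kernels
$$ \psi(x,y),\ \gamma(x,y):\ U_y\to W_x\otimes\C^2 . $$
We want to read them with $x$ fixed and $y$ varying. This needs one estimate.

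\begin{lem}\label{integrable}
For every compact $K\subset M$,
$$ \int_{M'}\int_K\big(|\psi|^2+|\gamma|^2+|\nabla^y\gamma|^2\big)<\infty . $$
\end{lem}

\pf Only the ends of $M'$ matter. Choose a measurable orthonormal frame of $U$. In this proof $\psi$ is one of its vectors, and $\gamma=G\psi$.

\medskip\noindent{\em Pairs.} Let $r$ be large. By (\ref{local}) and proposition \ref{gap}, $\|\psi\|_{L^2(K)}\leq Cr^{-1}\|\psi\|_{L^2(K')}$ for a slightly larger compact set $K'$. Using this twice gives $\|\psi\|_{L^2(K)}=O(r^{-2})$ for every $K$. Also $\|\gamma\|=O(r^{-2})$, by (\ref{green}). For a cut-off function $f$ equal to $1$ on $K$,
$$ \|\nabla^x(f\gamma)\|^2={\rm Re}\,\langle f\psi,f\gamma\rangle+\big\|\,|df|\,\gamma\big\|^2=O(r^{-4}). $$
The function $r^{-4}$ is integrable at infinity in $X$.

\medskip\noindent{\em Instantons.} The term $|\psi|^2$ is integrable because $Y$ has finite area. Fix $p\in\Sigma$, and let $y=(\xi,0,0)$ with $\xi$ near $p$, so that $\rho=|\xi-p|$. By (\ref{green}),
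$$ \|\gamma\|\leq C\rho^{-2},\qquad \|\nabla^y\gamma\|=\langle\psi,\gamma\rangle^{1/2}\leq C\rho^{-1}. $$
Since $\Delta_p=\Delta_y-2i(\xi-p)\cdot\nabla^y+\rho^2$, it follows that
\begin{equation}\label{almost}
\|\Delta_p\gamma\|\leq C,\qquad \|(\Delta_p+\rho^2)\gamma\|\leq C .
\end{equation}
Here $\Delta_p$ is the non-negative self-adjoint operator with form domain $\dom$.

Let $K'=T\times\bar B_R$. The spaces of $\nabla^p$-parallel sections on $K'$ are finite-dimensional and decrease with $R$. By admissibility they vanish for large $R$. For such $R$, Rellich's lemma gives $\|s\|_{L^2(K')}\leq C\|\nabla^ps\|$.

Let $f\in L^2$ be supported in $K'$, and apply this to $s=(\Delta_p+t)^{-1}f$ with $t>0$. We get $\langle f,s\rangle\leq C\|f\|\langle f,s\rangle^{1/2}$. Hence $\langle f,(\Delta_p+t)^{-1}f\rangle\leq C\|f\|^2$, uniformly in $t$. By (\ref{almost}) and the spectral theorem,
\begin{align}
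\int_{\xi\ {\rm near}\ p}|\langle\gamma,f\rangle|^2\,d\xi
&\leq C\int_0^\infty\|(\Delta_p+\rho^2)^{-1}f\|^2\,2\rho\,d\rho \nonumber\\
&=C\lim_{t\to0}\,\langle f,(\Delta_p+t)^{-1}f\rangle\ \leq\ C'\|f\|^2 . \label{weak}
\end{align}

To finish, take a properly supported parametrix $1=Q\Delta_p+S$, with $Q$ of order $-2$ and $S$ smoothing. By (\ref{almost}), $Q\Delta_p\gamma$ is bounded in $L^2_1(K)$, uniformly in $\xi$. For $x\in K$, each component of $S\gamma(x)$ and of $\nabla S\gamma(x)$ has the form $\langle\gamma,f_x\rangle$. The sections $f_x$ do not depend on $\xi$, are bounded in $L^2$, and are supported in a fixed $K'$. Apply (\ref{weak}) to $f_x$ and integrate over $x\in K$. \pfend

\begin{prop}\label{reciprocity}
Let $W$ be admissible, and let $U'$ be a non-zero direct summand of $\N(W)$. Then there is a non-zero parallel map $W\to\N(U')$ over the set where both are defined.
\end{prop}

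\pf Restrict $\psi$ and $\gamma$ to $U'$. Equation (\ref{key}) still holds, since $U'$ is parallel. Differentiating $\Delta_y\gamma=\psi$ gives
$$ \Delta_y\hn_\mu\gamma=\hn_\mu\psi-2i\nabla^y_\mu\gamma=-i(e_\nu e_\mu^*+2\delta_{\mu\nu})\nabla^y_\nu\gamma . $$
Multiply by $e_\mu^*$ and sum. The right side vanishes by (\ref{quat}). As $\hn_\mu\gamma$ takes values in $\dom\otimes\C^2$, where $\Delta_y$ is injective, we obtain the first of the equations
\begin{equation}\label{dualeq}
e_\mu^*\hn_\mu\gamma=0,\qquad \nabla^y_\sigma\gamma=\frac i4\,e_\mu e_\sigma^*\hn_\mu\psi .
\end{equation}
The second is (\ref{key}) multiplied by $e_\mu e_\sigma^*$, again using (\ref{quat}).

Let $J(u,v)=(-\bar v,\bar u)$. This antilinear map of $\C^2$ commutes with the $e_\mu$. For a kernel $\theta=\sum_j\theta_j\otimes q_j$, with $\theta_j:U'_y\to W_x$ and $q_j\in\C^2$, put
$$ \theta^\dagger=e^{ix\cdot y}\sum_j\theta_j^*\otimes Jq_j\ :\ W_x\to U'_y\otimes\C^2 . $$
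The exponential moves the twist from one variable to the other:
$$ (\nabla^y_\mu\theta)^\dagger=\nabla_\mu\theta^\dagger,\qquad (\hn_\mu\theta)^\dagger=(\hn_\mu-ix_\mu)\theta^\dagger . $$
It also makes $\psi^\dagger$ and $\gamma^\dagger$ invariant in $y$, and equivariant in $x$ in the way that defines $\N(U')$. If $\hat D_x$ is the Dirac operator of $U'$, then (\ref{dualeq}) becomes
\begin{equation}\label{dagger}
\hat D_x^*\gamma^\dagger=0,\qquad \nabla_\sigma\gamma^\dagger=-\frac i4\,\hat D_x\,e_\sigma^*\psi^\dagger .
\end{equation}

By lemma \ref{integrable}, the map $x\mapsto\gamma^\dagger(x,\cdot)$ is locally of class $L^2_1$, with values in ${\rm Hom}(W_x,L^2(M',U')\otimes\C^2)$. By the same lemma and (\ref{key}), $\psi^\dagger(x,\cdot)$ has finite energy for almost all $x$.

Let $\hat\Pi_x$ be the projection onto $\ker\hat D_x^*$. Then (\ref{dagger}) says that $\hat\Pi\gamma^\dagger=\gamma^\dagger$ and $\hat\Pi\nabla\gamma^\dagger=0$ almost everywhere. Hence $\nabla\gamma^\dagger=(d\hat\Pi)\gamma^\dagger$, so $\gamma^\dagger$ is smooth in $x$ and is a parallel map $W\to\N(U')$. It is not zero, because $\Delta_y\gamma=\psi\neq0$. \pfend

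\subsection{Counting ranks}

A parallel map between pairs is bounded and holomorphic, so it extends across any puncture at which both are smooth. Adding such punctures does not change the transform either. We may therefore compare pairs on the complement of any finite set.

The kernel and image of a parallel map are direct summands. So a non-zero parallel map out of an irreducible object is injective. If the target is irreducible too, the map is a multiple of a gauge equivalence.

\begin{thm}\label{inversion}
\begin{enumerate}
\item[(i)] If $V$ is an irreducible admissible pair, then $\N(V)$ is an irreducible instanton of rank at least $2$, and $\N(\N(V))\simeq V$.
\item[(ii)] If $E$ is an irreducible instanton with $\N(E)\neq0$, then $\N(E)$ is an irreducible admissible pair, and $\N(\N(E))\simeq E$.
\end{enumerate}
\end{thm}

\pf (i) Write $\N(V)=E_1\oplus\dots\oplus E_n$ with each $E_j$ irreducible. By proposition \ref{extension}, the ranks of the $\N(E_j)$ add up to $\rk V$. By proposition \ref{reciprocity}, $V$ embeds in each $\N(E_j)$. So $n=1$ and $\N(E_1)\simeq V$. An instanton of rank one is elementary and has zero transform, so $\rk E_1\geq2$.

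(ii) Since $\N(E)\neq0$, the instanton $E$ is not elementary, and so it is admissible. Let $V$ be an irreducible summand of $\N(E)$. Proposition \ref{reciprocity} gives a non-zero parallel map $E\to\N(V)$. So $V$ is not elementary either, and it is admissible. By (i), $\N(V)$ is irreducible. Hence $E\simeq\N(V)$, and then $\N(E)\simeq V$ by (i) again. \pfend

\paragraph{Proof of theorem \ref{main}.}
Let $E$ be an instanton as in the theorem. By lemma \ref{limit} and propositions \ref{rank} and \ref{transform}, $V=\N(E)$ is a pair of rank $k$ on $\dual\setminus\{\pm\xi_0\}$. It has at most simple poles, by lemma \ref{lattices}. By theorem \ref{inversion}(ii), it is admissible and $\N(V)\simeq E$.

Proposition \ref{extension} now gives $\sum m_p=2$. The determinant of the extension found there is trivial on $T_w$ for finite $w$, hence also on $T_\infty$. So $\sum m_p\,p=0$ in $\dual$. These two equations force $m_{\pm\xi_0}=m$.

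Conversely, let $V$ be a solution as in the theorem. It is a pair, by (\ref{bounds}), and $E=\N(V)$ has rank $\sum m_p\leq2$. By theorem \ref{inversion}(i), each irreducible summand of $V$ contributes at least $2$ to this rank. So $V$ is irreducible, $m_{\pm\xi_0}=m$, the instanton $E$ is irreducible of rank $2$, and $\N(E)\simeq V$.

By proposition \ref{extension} and lemma \ref{det}, $E$ has an extension with trivial determinant which restricts to $L_{\xi_0}\oplus L_{-\xi_0}$ at infinity. By proposition \ref{rank}, its second Chern class is $\rk\N(E)=k$.

The instanton $\det E$ is flat and holomorphically trivial on $T_w$, so its holonomy is trivial. Thus $E$ is an $SU(2)$ instanton. A unitary equivalence between $SU(2)$ connections has constant determinant, and can be rescaled to have determinant $1$. So the two transforms are mutually inverse on gauge equivalence classes.

The residues have rank $\leq m$ by lemma \ref{lattices}. If $E$ is degenerate, they are nilpotent by lemma \ref{residue}. Otherwise one of them has an eigenvalue $\tau\neq0$. The traces of the residues add up to zero, by the residue theorem. If $m=1$, both residues therefore have rank one and non-zero trace. If $m=2$, the single residue has rank at most $2$ and has the eigenvalues $\pm\tau$. In both cases the residues are semi-simple of rank $m$. \pfend

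\subsection{Comparison with the original statement}\label{examples}

\paragraph{The metric at the poles.}
Suppose that the residues are semi-simple of rank $m$, as in \cite{J1}. Then $V'$ has rank $k-m$ and extends the kernel of the residue. By lemma \ref{lattices}, $m_p\leq m$ holds exactly when $\alpha_j=l_j=0$ throughout $V'$. This says that the metric on $V'$ is bounded above and below in a holomorphic frame, which is the hypothesis of \cite{J1}.

Some such hypothesis is necessary. Let $2\xi_0\neq0$ and $\Phi=0$. Let $B$ be an irreducible flat $SU(2)$ connection with non-trivial holonomy around both punctures. This solution is admissible and its residues vanish. But $m_{\pm\xi_0}=2$, so by theorem \ref{main} it is not the transform of an $SU(2)$ instanton.

\paragraph{A nilpotent residue.}
Let $2\xi_0\neq0$, and let $f=1/(\wp-\wp(\xi_0))$, where $\wp$ is the Weierstrass function of $\dual$. The poles of $f$ are simple and lie at $\pm\xi_0$. On $\oo\oplus\oo$ put
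$$ \phi=\begin{pmatrix}0&f\\1&0\end{pmatrix}. $$
Since $f$ is not a square, there is no invariant line subbundle. So this Higgs bundle is stable.

By Simpson's existence theorem \cite[theorem 6]{S}, a stable Higgs bundle of degree zero with simple poles and trivial filtrations has a metric solving Hitchin's equations which induces those filtrations. This means that in theorem \ref{simpson} all $\alpha_j=0$, and the $\eps_j$ form a frame of the given bundle.

Our solution is admissible, since $\phi$ has no constant eigenvalue. At each pole there is a single Jordan chain, so $m_{\pm\xi_0}=1$. By theorem \ref{main}, it is the transform of an extensible, irreducible $SU(2)$ instanton with $k=2$.

The eigenvalues $\pm\sqrt f$ grow like $\rho^{-1/2}$. So in {\em any} extension in which $\Phi$ has at most simple poles, the residues are nilpotent and non-zero. The semi-simplicity asserted in \cite[theorem 1]{J2} fails for this instanton.

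%--------------------------------------------------------------------

\section{Higher rank}

Theorem \ref{inversion} and proposition \ref{extension} make no assumption on the rank. Together they give the following statement.

\begin{thm}
The Nahm transform is a bijection between the gauge equivalence classes of:
\begin{itemize}
\item irreducible $U(n)$ instantons on $T\times\C$ with $|F|=O(r^{-2})$ and non-zero transform; and
\item irreducible admissible solutions of Hitchin's equations on $\dual$ minus a finite set, with at most simple poles and $\sum m_p=n$.
\end{itemize}
The instanton corresponding to a solution of rank $k$ has a holomorphic extension $\ee$ with $\chi(\ee)=-k$ and $\ee|_{T_\infty}=\bigoplus L_{-p}^{\oplus m_p}$.
\end{thm}

%--------------------------------------------------------------------

\section{Conclusion}

The Nahm transform exchanges the bounds $|F|=O(r^{-2})$ and $|\Phi|=O(1/\rho)$, and in both directions this comes from the Poincar\'e inequality (\ref{poincare}). These bounds and admissibility suffice for the estimates behind the parallel map of proposition \ref{reciprocity}. The finer structure at the poles enters only through section \ref{holo}, which supplies the rank and the holomorphic extension. The argument does use quadratic decay, so it does not recover Mochizuki's correspondence for all instantons with square-integrable curvature.

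\end{document}
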